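\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\frac{d\delta}{\delta}}

\begin{document}

\title[Quantization with arbitrary overlaps]{Exact asymptotics of the quantization error for self-similar measures with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a non-atomic self-similar measure on $\R^d$ with quantization dimension $s_r$ of order $r>0$. Assuming no separation, we prove that $n^{r/s_r}e_{n,r}^r(\mu)=G(\log n)+o(1)$ for a continuous periodic function $G$, which is either strictly positive or identically zero. In particular, the upper quantization coefficient is always finite. We characterize the positive case and show that it occurs under the weak separation condition. This extends a theorem of Zhu on totally self-similar sets of finite type in the line. We also show that $G\equiv0$ occurs in arbitrarily small dimension, and that the quantization coefficient of Erd\H{o}s measure exists.
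\end{abstract}
\maketitle

\section{Introduction}
Quantization theory asks how well a probability measure can be approximated by measures with at most $n$ atoms; the standard reference is \cite{GL00}. For self-similar measures with well separated pieces the answer is classical. In this paper we determine the form of the first-order asymptotics for all self-similar measures, whatever the overlaps.

\subsection{Asymptotics of the quantization errors}
Fix $r\in(0,\infty)$. The $n$th quantization error of a probability measure $\mu$ on $\R^d$ is given by
\[
e_{n,r}^r(\mu):=\inf\Big\{\int\dist(x,\alpha)^r\,d\mu(x):\ 1\le\card\alpha\le n\Big\}.
\]
The quantization dimension $D_r(\mu)$ is the limit of $\log n/(-\log e_{n,r}(\mu))$. The quantization coefficients $\overline Q_r^s(\mu)$ and $\underline Q_r^s(\mu)$ are the upper and lower limits of $n^{r/s}e_{n,r}^r(\mu)$.

Let $f_1,\dots,f_N$ be similitudes of $\R^d$ with ratios $\rho_i\in(0,1)$, and let $(p_i)$ be a positive probability vector. From now on $E=\bigcup_if_i(E)$ is the self-similar set and $\mu=\sum_ip_if_i\mu$ is the self-similar measure, where $f\mu:=\mu\circ f^{-1}$. We assume that $E$ is not a single point.

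Under the open set condition, Graf and Luschgy \cite{GL01} proved that both coefficients are positive and finite for $s=D_r(\mu)$. Under separation assumptions, P\"otzelberger \cite{P04} and Graf and Luschgy \cite{GL05} showed by renewal theory that the coefficients agree in the non-arithmetic case. For arbitrary overlaps, the dimension is known from the work of Peres and Solomyak and of Kesseb\"ohmer, Niemann and Zhu. Let $\mathcal D_n$ be the partition of $\R^d$ into dyadic cubes of side $2^{-n}$.

\begin{thma}[\cite{PS00}, {\cite[Theorems 1.1 and 1.11]{KNZ}}]
There is a unique $q\in(0,1)$ for which the sums
\[
S_n:=\sum_{Q\in\mathcal D_n}\big(2^{-nr}\mu(Q)\big)^q
\]
satisfy $n^{-1}\log S_n\to0$. The dimension $D_r(\mu)$ exists and equals $s_r:=rq/(1-q)$.
\end{thma}

This determines $e_{n,r}(\mu)$ only up to a factor $n^{o(1)}$. The closest earlier work on the coefficients is due to Zhu \cite{Z24}. He proved that they are positive and finite when $d=1$, the maps have the form $\rho x+b_i$, the finite type condition holds, and $E$ is totally self-similar. He left open whether the last assumption can be dropped.

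\subsection{The weak separation condition}
Let $\mathcal A:=\{1,\dots,N\}$. For a finite word $w=w_1\dots w_n$ over $\mathcal A$, put $f_w:=f_{w_1}\circ\dots\circ f_{w_n}$, and let $p_w,\rho_w$ be the corresponding products. For $0<\delta\le1$, let $W_\delta$ be the set of words with $\rho_w\le\delta$ that have no proper prefix with this property. The \emph{weak separation condition} (WSC, cf. \cite{LN99}) says that
\[
\sup_{x\in\R^d,\ 0<\delta\le1}\card\{f_w:\ w\in W_\delta,\ f_w(E)\cap B(x,\delta)\ne\emptyset\}<\infty .
\]
Equal maps are counted once. The WSC follows from the open set condition. It also follows from the finite type condition of \cite{Z24}, under which distinct maps of level $n$ have translation parts at least $c\rho^n$ apart.

\subsection{Statement of the main results}
\begin{theorem}\label{main}
Let $\mu$ be any self-similar measure on $\R^d$ that is not a point mass, and let $r>0$. There is a continuous periodic function $G:\R\to[0,\infty)$, possibly constant, such that
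\[
n^{r/s_r}e_{n,r}^r(\mu)=G(\log n)+o(1)\qquad(n\to\infty).
\]
If $\inf_nS_n>0$, then $G$ is strictly positive, so that
\begin{equation}\label{pf}
0<\underline Q_r^{s_r}(\mu)\le\overline Q_r^{s_r}(\mu)<\infty .
\end{equation}
If $\inf_nS_n=0$, then $G\equiv0$.
\end{theorem}

\begin{theorem}\label{wsc}
If the WSC holds, then $G$ is strictly positive, and \eqref{pf} holds, for every positive probability vector and every $r>0$.
\end{theorem}

Theorem \ref{wsc} contains the main result of \cite{Z24} and answers the question left there. The case $G\equiv0$ does occur, so \eqref{pf} fails in general (Section 4). We do not decide in general whether $G$ is constant; see Remark \ref{nonarith} and Example \ref{erdos} for cases where it is.

The proof uses a measure $\kappa$ that solves a nonlinear self-similarity equation and defines a Markov chain on $E\times\R$. We show that the harmonic functions of this chain are periodic, and that the local quantization cost converges to one of them. Several tools are adapted from elsewhere: the Lagrangian form of the problem \cite{GLL}, boundary functionals \cite{Y98}, comparison with a quantizer having one more point \cite{GLP}, Patterson's construction of measures \cite{Pat}, and the Choquet--Deny principle \cite{CD}. Multiplicative estimates for moment sums, as in the proof of Theorem \ref{wsc}, go back to \cite{PS00,FL09}.

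\section{Preliminaries}
We replace $\R^d$ by the affine hull of $E$ and rescale. This multiplies the errors by a constant and changes $S_n$ by bounded factors. So we assume that $E$ has diameter $1$ and lies in no hyperplane.

Balls are closed, and $kB$ is the ball concentric with $B$ and $k$ times as large. The letters $c,C$ denote positive constants that may change from line to line. A family of sets has \emph{bounded overlap} if no point lies in more than $C$ of them. Put
\[
\beta:=1/q,\qquad a_w:=p_w\rho_w^r,\qquad \rho_*:=\min_i\rho_i .
\]

\subsection{Balls and moment sums}
For $B=B(x,\delta)$ and a Borel set $A$, define
\[
J(B)=J(x,\delta):=\delta^r\mu(B),\qquad S_A(\delta):=\delta^{-d}\int_AJ(x,\delta)^q\,dx,\qquad S:=S_{\R^d}.
\]
Then $S(\delta)$ is comparable to $S_n$ when $\delta$ is comparable to $2^{-n}$. By self-similarity,
\begin{equation}\label{Jss}
J(x,\delta)=\sum_ia_iJ(f_i^{-1}x,\delta/\rho_i).
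\end{equation}
For $\delta\le1$, let $W(B):=\{w\in W_\delta:f_w(E)\cap B\ne\emptyset\}$. Since $\rho_*\delta<\rho_w\le\delta$ on $W_\delta$,
\begin{equation}\label{WB}
f_w(E)\subset2B\quad(w\in W(B)),\qquad\sum_{w\in W(B)}a_w\ge\rho_*^rJ(B).
\end{equation}

\begin{lemma}\label{cover}
Let $D:\R^d\to[0,\infty)$ be $1$-Lipschitz. Then $E\cap\{D>0\}$ is covered by balls $B_j=B(x_j,\delta_j)$, with $x_j\in E$ and $\delta_j=D(x_j)/40>0$, such that the balls $20B_j$ have bounded overlap.
\end{lemma}
\begin{proof}
Take a maximal family of points $x_j\in E\cap\{D>0\}$ for which the balls $B(x_j,D(x_j)/100)$ are disjoint. By maximality, each point of $E\cap\{D>0\}$ is within $2D(x_j)/99$ of some $x_j$. If $z\in20B_j$, then $D(x_j)$ is comparable to $D(z)$. So a volume count bounds the number of such $j$.
\end{proof}

\subsection{An auxiliary measure}
For finitely many finite measures $\nu_j\ll\sigma$, define
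\[
\bigoplus_j\nu_j:=\Big(\sum_j(d\nu_j/d\sigma)^\beta\Big)^q\sigma .
\]
This is the variation of the $\ell^\beta$-valued measure $(\nu_j)_j$. The operation is monotone and associative, and $(\bigoplus_j\nu_j)(A)\ge(\sum_j\nu_j(A)^\beta)^q$. By duality, $\nu\ge\bigoplus_j\nu_j$ if and only if $\nu\ge\sum_j\vartheta_j^{1-q}\nu_j$ for all probability vectors $(\vartheta_j)$.

A \emph{cut} is a finite set $W$ of words that contains exactly one prefix of each infinite word. Put
\[
\T_W\nu:=\bigoplus_{w\in W}a_w^qf_w\nu,\qquad\T:=\T_{\mathcal A}.
\]
Call a probability measure $\kappa_0$ \emph{superinvariant} if it is supported within distance $1$ of $E$ and $\kappa_0\ge\T\kappa_0$. In that case $\T_W\kappa_0\le\T^n\kappa_0\le\kappa_0$ whenever all words of $W$ have length at least $n$.

\begin{lemma}\label{super}
A superinvariant measure exists. Every such measure $\kappa_0$ satisfies
\begin{equation}\label{Jk}
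J(B)^q\le C\,\T_{W_\delta}\kappa_0(3B)\le C\kappa_0(3B)
\end{equation}
for all balls $B$ of radius $\delta\le1$. In particular, $S$ is bounded on $(0,1]$.
\end{lemma}
\begin{proof}
Let $\lambda_\delta$ be the measure with density $\delta^{-d}J(\cdot,\delta)^q$. By \eqref{Jss}, $\lambda_\delta=\bigoplus_ia_i^qf_i\lambda_{\delta/\rho_i}$. By Theorem A, the measure $\lambda^\varepsilon:=\int_0^1\delta^\varepsilon\lambda_\delta\dd$ is finite for every $\varepsilon>0$. A change of variable gives
\[
\lambda^\varepsilon\ge\rho_*^\varepsilon\sum_i\vartheta_i^{1-q}a_i^qf_i\lambda^\varepsilon
\]
for all probability vectors $(\vartheta_i)$. Hence any weak limit of the normalized measures $\lambda^\varepsilon$, as $\varepsilon\to0$, is superinvariant. For $w\in W(B)$ we have $f_w\kappa_0(3B)=1$, so \eqref{Jk} follows from \eqref{WB}.
\end{proof}

\subsection{Penalized errors}
For an open set $U$, $t>0$ and $T\in\R$, define
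\begin{gather*}
F_U(t):=\min_\alpha\Big(\card\alpha+t\int\dist(x,\alpha\cup U^c)^r\,d\mu(x)\Big),\\
\Psi_T(U):=e^{-qT}F_U(e^T),\qquad g(T):=\Psi_T(\R^d).
\end{gather*}
Here $\alpha$ runs over finite sets, and may be empty if $U\ne\R^d$. We always take minimizers in the convex hull of $E$. Note that $F_{\R^d}(t)=\min_n(n+te_{n,r}^r(\mu))$. We use three properties.

\smallskip
(F1) If $U_j$ are disjoint open subsets of $U$, then $\Psi_T(U)\ge\sum_j\Psi_T(U_j)$. Indeed, $\alpha\cup U^c\subset(\alpha\cap U_j)\cup U_j^c$.

(F2) The function $F_U$ is concave, nondecreasing and nonnegative. Hence $e^{-qa}\Psi_T(U)\le\Psi_{T+a}(U)\le e^{(1-q)a}\Psi_T(U)$ for $a\ge0$.

(F3) If $W'$ is a subset of a cut, $\vartheta_w>0$ and $\sum_{w\in W'}\vartheta_w\le1$, then
\[
\Psi_T(U)\ge\sum_{w\in W'}\vartheta_w^{1-q}a_w^q\,\Psi_{T+\log(a_w/\vartheta_w)}(f_w^{-1}U).
\]
This follows from $\card\alpha\ge\sum\vartheta_w\card\alpha$ and $\mu\ge\sum p_wf_w\mu$.

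\begin{lemma}\label{upper}
Let $U=\R^d$, or let $U$ be open with diameter at most $1$. Let $\alpha$ be a minimizer for $F_U(t)$. Put $D:=\dist(\cdot,\alpha\cup U^c)$ and $\mathcal E_t:=\int D^rd\mu$, and let $B_j$ be as in Lemma \ref{cover}. Then
\begin{equation}\label{whit}
tJ(B_j)\le C,\qquad\mathcal E_t\le C\sum_jJ(B_j)\le Ct^{q-1}\sum_jJ(B_j)^q .
\end{equation}
For bounded $U$ we have $\Psi_T(U)\le C\kappa_0(U)$ for every superinvariant $\kappa_0$. For $U=\R^d$ we have $\max_ED\to0$ as $t\to\infty$. The function $g$ is bounded on $[0,\infty)$, and tends to $0$ if $\mathcal E_t=o(t^{q-1})$.
\end{lemma}
\begin{proof}
Let $x\in E$ and $\delta=D(x)/40$. On $B(x,\delta)$ we have $39\delta\le D\le41\delta$. Adding $x$ to $\alpha$ cannot lower the cost, so $(39^r-1)tJ(x,\delta)\le1$. This gives \eqref{whit}. It also gives $\max_ED\to0$, since $\inf_{x\in E}\mu(B(x,\delta))>0$ for each $\delta>0$.

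The balls $3B_j$ lie in $U$ and have bounded overlap, so $\mathcal E_t\le Ct^{q-1}\kappa_0(U)$ by \eqref{Jk}. Finally, $\mathcal E_t$ is a supergradient of $F_U$ at $t$. Hence $F_U(t)=F_U(0+)+\int_0^t\mathcal E_v\,dv$, where $F_U(0+)$ is $0$ for bounded $U$ and $1$ for $U=\R^d$.
\end{proof}

For each $T$, fix a minimizer $\alpha_T$ for $F_{\R^d}(e^T)$, and define
\[
\nu_T:=e^{-qT}\Big(\sum_{a\in\alpha_T}\delta_a+e^T\dist(\cdot,\alpha_T)^r\mu\Big).
\]
This measure has mass $g(T)$. Write $U_\zeta:=\{x:\dist(x,U^c)>\zeta\}$.

\begin{lemma}\label{local}
For open $U$ and $\zeta>0$, we have $\nu_T(U_{2\zeta})-o(1)\le\Psi_T(U)\le\nu_T(U)$ as $T\to\infty$.
\end{lemma}
\begin{proof}
For the upper bound, use $\alpha_T\cap U$. For the lower bound, let $\alpha'$ be a minimizer for $F_U(e^T)$ and let $\alpha''$ be a fixed finite $\zeta$-net of $E$. For large $T$, the set $\alpha_T$ is also a $\zeta$-net of $E$. Consider $\alpha'\cup\alpha''\cup(\alpha_T\setminus U_{2\zeta})$. On $E\cap U_\zeta$ it is at least as close as $\alpha'\cup U^c$, and on $E\setminus U_\zeta$ it is at least as close as $\alpha_T$. Hence $g(T)\le\Psi_T(U)+e^{-qT}\card\alpha''+\nu_T(U_{2\zeta}^c)$.
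\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{wsc}}
Up to and including Lemma \ref{conv}, we assume that
\begin{equation}\label{standing}
\limsup_{T\to\infty}g(T)>0\qquad\text{or}\qquad\inf_{0<\delta\le1}S(\delta)>0 .
\end{equation}
Lemmas \ref{unif} and \ref{good} will show that both then hold.

\subsection{A Markov chain}
By \eqref{standing}, there are families of balls $(B_j)$, with arbitrarily small maximal radius, such that
\begin{equation}\label{fam}
\text{the balls $3B_j$ have bounded overlap and }\sum_jJ(B_j)^q\ge c .
\end{equation}
In the first case this follows from Lemma \ref{upper}. In the second, take the balls of radius $\delta$ centred on $d^{-1}\delta\mathbb Z^d$.

\begin{lemma}
There is a probability measure $\kappa$ with support $E$ such that $\kappa=\T\kappa$.
\end{lemma}
\begin{proof}
Let $\kappa_0$ be superinvariant. The measures $\T^n\kappa_0$ decrease to a measure carried by $E$. It is fixed by $\T$, since $\T$ is continuous in total variation. By \eqref{Jk} and \eqref{fam}, each $\T^n\kappa_0$ has mass at least $c$. Let $\kappa$ be the normalized limit. Its support is $E$ because $\kappa\ge a_w^qf_w\kappa$ for all $w$.
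\end{proof}

Identities between functions will be understood almost everywhere. Define
\[
\theta_w:=a_w\Big(\frac{df_w\kappa}{d\kappa}\Big)^\beta,\qquad j_w:=\frac{df_w\kappa}{d\kappa}\circ f_w,\qquad\tau_w:=\beta\log j_w .
\]
Then $0<j_w\le a_w^{-q}$, and $\sum_{w\in W}\theta_w=1$ for every cut $W$. The chain rule gives $\theta_{wv}=\theta_w\cdot\theta_v\circ f_w^{-1}$ and $\tau_{wv}=\tau_w\circ f_v+\tau_v$. Put
\[
m_w:=\int j_w^{-1}d\kappa=\kappa(\theta_w>0)\le\kappa(f_w(E)),\qquad b_w:=a_wm_w^{1-\beta}.
\]

Let $\Sigma:=\mathcal A^{\mathbb N}$, with shift $\sigma$, cylinders $[w]$ and coding map $\pi:\Sigma\to E$. Define probability measures on $\Sigma$ by $\PP_x[w]:=\theta_w(x)$ and $\PP:=\int\PP_x\,d\kappa(x)$. Then $\PP_x$ is carried by $\pi^{-1}(x)$, so $\pi\PP=\kappa$. For measurable $\varphi\ge0$, a change of variable and H\"older's inequality give
\begin{equation}\label{holder}
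\int_{[w]}\varphi\circ\sigma^{|w|}\,d\PP=a_w\int\varphi\cdot(j_w\circ\pi)^{\beta-1}d\PP\ge b_w\Big(\int\varphi^qd\PP\Big)^\beta .
\end{equation}
In particular $\PP[w]\ge b_w$, and the maps $\omega\mapsto w\omega$ preserve null sets in both directions. Call $w$ \emph{$M$-regular} if $\PP[w]\le Mb_w$, that is, if $\int(m_wj_w)^{\beta-1}d\kappa\le M$.

\begin{lemma}\label{regular}
For some $M$, the set $\Sigma_0$ of sequences with infinitely many $M$-regular prefixes has positive measure. Moreover, $\sum_{w\in W_\delta}b_w\ge cS(\delta)^\beta$ for $\delta\le1$.
\end{lemma}
\begin{proof}
Take a family as in \eqref{fam}, discard the balls with $J(B_j)=0$, and put $k_j:=\kappa(3B_j)$. For $w\in W(B_j)$ we have $m_w\le k_j$. By \eqref{WB} and H\"older's inequality,
\begin{equation}\label{bw}
\sum_j\sum_{w\in W(B_j)}b_w\ge c\sum_jJ(B_j)k_j^{1-\beta}\ge c\Big(\sum_jJ(B_j)^q\Big)^\beta .
\end{equation}
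Since $\sum_{w\in W(B_j)}\PP[w]\le k_j$, the words that are not $M$-regular contribute at most $C/M$ to the left side. So for large $M$, the regular words contribute at least $c$. Their cylinders have bounded overlap, so the union of these cylinders has measure at least $c$. The words can be made arbitrarily long, and the first claim follows. For the second, apply \eqref{bw} to the balls of radius $\delta$ centred on $d^{-1}\delta\mathbb Z^d$.
\end{proof}

For $\omega\in\Sigma_0$, let $w_1,w_2,\dots$ now denote its $M$-regular prefixes. Call a Borel set \emph{thin} if, for some $\zeta>0$, each similar copy of it misses some ball of radius $\zeta$ centred in $E$.

\begin{lemma}\label{density}
Let $Z$ be a measurable map from $\Sigma$ to a separable metric space.
\begin{enumerate}
\item[(i)] For almost every $\omega\in\Sigma_0$, the maps $\omega'\mapsto Z(w_n\omega')$ converge in measure to the constant $Z(\omega)$.
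\item[(ii)] If $Z(i\omega)=Z(\omega)$ almost everywhere for all $i\in\mathcal A$, then $Z$ is almost everywhere constant.
\item[(iii)] Thin sets are $\kappa$-null. In particular, the $\kappa$-measure of the $\zeta$-neighbourhood of a hyperplane tends to $0$ with $\zeta$, uniformly over all hyperplanes.
\end{enumerate}
\end{lemma}
\begin{proof}
By martingale convergence, for almost every $\omega$ the mean of $\min\{1,\dist(Z,Z(\omega))\}$ over $[\omega|_n]$ tends to $0$. Along regular prefixes, \eqref{holder} turns this into (i). Part (ii) follows from (i).

Suppose that $A$ is thin and $\kappa(A)>0$. The set of $\omega$ such that $\pi\sigma^n\omega\in f_w^{-1}A$ for some $n$ and $w$ is invariant, so it has full measure by (ii). Hence $\PP(\Sigma_0\cap\pi^{-1}A')>0$ for some similar copy $A'$ of $A$. By (i), $\kappa(f_{w_n}^{-1}A')\to1$ for a suitable $\omega$. This contradicts $\inf_{y\in E}\kappa(B(y,\zeta))>0$. Hyperplanes are thin because $E$ spans $\R^d$, and the uniformity follows by compactness.
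\end{proof}

\subsection{Periodicity of harmonic functions}
Let $\mathcal L$ be the space of bounded measurable functions $H(x,u)$ on $E\times\R$ that are Lipschitz in $u$, uniformly in $x$. We write $H_k\to H$ if the $H_k$ have a common bound and Lipschitz constant, and $H_k(\cdot,u)\to H(\cdot,u)$ weakly in $L^2(\kappa)$ for every $u$. Any sequence with a common bound and Lipschitz constant has a convergent subsequence. For a cut $W$, define
\[
P_WH(x,u):=\sum_{w\in W}\theta_w(x)H\Big(f_w^{-1}x,\,u+\log\frac{a_w}{\theta_w(x)}\Big),\qquad P:=P_{\mathcal A},
\]
omitting the terms with $\theta_w(x)=0$. The integral of the $w$th term against $\varphi\,d\kappa$ equals
\begin{equation}\label{dual}
a_w\int\varphi(f_wy)\,j_w(y)^{\beta-1}H(y,u-\tau_w(y))\,d\kappa(y).
\end{equation}
Approximating $\tau_w$ by simple functions, we see that $H_k\to H$ implies $PH_k\to PH$. Call $H$ \emph{harmonic} if $PH=H$, in which case $P_WH=H$ for all cuts. Call it \emph{superharmonic} if $PH\le H$.

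\begin{lemma}\label{periodic}
If $H\in\mathcal L$ is harmonic, then there is $\ell>0$ with $H(x,u+\ell)=H(x,u)$.
\end{lemma}
\begin{proof}
For each $u$, the sequence $H(\pi\sigma^n\omega,\,u-\tau_{\omega|_n}(\pi\sigma^n\omega))$ is a bounded martingale under $\PP_x$. So almost surely it converges, locally uniformly in $u$, to a function $Z(\omega)\in C(\R)$. We have
\[
H(x,u)=\int Z(\omega)(u)\,d\PP_x(\omega),\qquad Z(w\omega)(u)=Z(\omega)(u-\tau_w(\pi\omega)).
\]
By Lemma \ref{density}(ii), the infimum of the positive periods of $Z(\omega)$ is almost surely a constant in $[0,\infty]$. It therefore suffices to show that $Z(\omega)$ has a positive period whenever $\omega\in\Sigma_0$ satisfies Lemma \ref{density}(i).

Chebyshev's inequality gives $\kappa(m_wj_w<\zeta)\le\zeta$ for all $w$, and $\kappa(m_wj_w>L)\le ML^{1-\beta}$ for regular $w$. Fix $L$ with $ML^{1-\beta}\le1/4$, and fix at least $8L$ words $v$ with disjoint sets $f_v(E)$. Then $\sum_vm_{wv}\le m_w$ for every $w$. Passing to a subsequence, we find one $v$ with $m_{w_nv}\le m_{w_n}/(8L)$ for all $n$. It follows that $j_{w_nv}\ge2j_{w_n}$ on a set of measure at least $1/2$.

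The functions $\log(m_{w_n}j_{w_n})$ are tight, and $f_v\kappa\le C\kappa$. Hence the functions
\[
\Delta_n:=\tau_{w_nv}-\tau_{w_n}=\tau_{w_n}\circ f_v-\tau_{w_n}+\tau_v
\]
are tight. So $\Delta_n\in[\beta\log2,C]$ on a set of measure at least $1/4$. Both $Z(w_n\omega')$ and $Z(w_nv\omega')$ tend to $Z(\omega)$ in measure, and the second is the first translated by $\Delta_n(\pi\omega')$. Choose $\omega'_n$ at which both are close to $Z(\omega)$ and $\Delta_n(\pi\omega_n')\in[\beta\log2,C]$. Any limit point of $\Delta_n(\pi\omega_n')$ is a period of $Z(\omega)$.
\end{proof}

\subsection{Uniformity over scales}
We first find long ranges of scales on which the moment sums are large.

\begin{lemma}\label{window}
There is $c>0$ such that, for every large $L$, some ball $B$ of radius $R\le1$ centred in $E$ satisfies
\begin{equation}\label{win}
\int_{e^{-L}R}^RS_{2B}(\delta)\dd\ge cL\,\kappa(20B).
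\end{equation}
\end{lemma}
\begin{proof}
If $\inf S>0$, take $R=1$. So assume that $\limsup g>0$. Put $K(x,\delta):=\kappa(B(x,3\delta))^\beta$. By \eqref{Jk}, $J\le CK$ for $\delta\le1$. For $x\in E$, define
\[
Y(x,T):=\int_0^1\frac{e^TJ(x,\delta)}{1+e^{2T}K(x,\delta)^2}\dd,\qquad y(T):=\int Y(x,T)\,d\kappa(x).
\]
The integrand is at most $z/(1+cz^2)$, where $z=e^TJ(x,\delta)$. Since $J(x,\delta)/\delta^r$ is nondecreasing, $z$ stays in an interval $[2^k,2^{k+1})$ for a set of $\delta$ of logarithmic measure at most $(\log2)/r$. Hence $Y\le C$. Also $|\partial_TY|\le Y$, so $Y\in\mathcal L$.

\emph{Step 1: $\limsup y>0$.} Let $t=e^T$, and take the balls $B_j$ of Lemma \ref{upper} for $U=\R^d$. Put $z_j:=tJ(B_j)$ and $k_j:=t\kappa(20B_j)^\beta$. Then $z_j\le C$, $z_j\le Ck_j$ and $\sum k_j^q\le Ct^q$. For $x\in3B_j$, the scales $\delta\in[4\delta_j,5\delta_j]$ show that $Y(x,T)\ge cz_j/(1+k_j^2)$. Since $t^q\kappa(3B_j)\ge cz_j^q$, we get
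\[
t^qy(T)\ge c\sum_j\frac{z_j^{1+q}}{1+k_j^2}.
\]
If $z_j>\eta k_j^q$, then $k_j\le C_\eta$ and $z_j\ge c_\eta$. So for every $\eta>0$,
\[
t\mathcal E_t\le C\sum_jz_j\le C\eta t^q+C_\eta t^qy(T).
\]
By Lemma \ref{upper}, $y\to0$ would imply $g\to0$.

\emph{Step 2: $Y(x,T)-PY(x,T)\to0$ as $T\to\infty$, for almost every $x$.} Scales bounded away from $0$ contribute $o(1)$ to $Y$. Write $J_i,K_i$ for the values of $J,K$ at $(f_i^{-1}x,\delta/\rho_i)$. By the Besicovitch differentiation theorem, $K_i/K\to\theta_i(x)/a_i$ as $\delta\to0$. Split the integrand using $J=\sum_ia_iJ_i$. If $\theta_i(x)>0$ and $T':=T+\log(a_i/\theta_i(x))$, the $i$th part equals
\[
(1+o(1))\,\theta_i(x)\frac{e^{T'}J_i}{1+e^{2T'}K_i^2}\qquad(\delta\to0),
\]
uniformly in $T$. If $\theta_i(x)=0$, then $J_i\le CK_i=o(K)$. The $i$th part is then $o(1)$ and at most $z/(1+cz^2)$, so its integral tends to $0$. This proves Step 2.

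By Steps 1 and 2, some sequence $Y(\cdot,T_k+\cdot)$ with $T_k\to\infty$ converges to a nonzero harmonic function. By Lemma \ref{periodic}, $\lim_ky(T_k+u)$ is periodic in $u$. It is strictly positive, since $|y'|\le y$. Hence there is $c>0$ such that, for every $L$, some $T>0$ satisfies $\int_T^{T+L}y\ge cL$.

\emph{Step 3: localization.} For this $T$, put $D(x):=\sup\{\delta\ge0:K(x,\delta)\le e^{-T}\}$. This function is $1$-Lipschitz, and $0<D\le1$ on $E$ because $\kappa$ has no atoms. We have
\[
\int_T^{T+L}\frac{e^vJ}{1+e^{2v}K^2}\,dv\le\min\Big\{\frac{2J}K,\ e^{T+L}J,\ \frac{e^{-T}J}{K^2}\Big\}.
\]
For $\delta>D(x)$, the third bound integrates to at most $2Y(x,T)$. For $\delta<D(x)$ we have $J\le C(\delta/D(x))^re^{-T}$, so the second bound integrates to at most $C$ over $\delta<e^{-L/r}D(x)$. Let $B_j$ be the balls of Lemma \ref{cover} for $D$. Since $J/K\le C$, we obtain
\[
cL\le C+2\sum_j\int_{e^{-L/r}\delta_j}^{\delta_j/2}\int_{B_j}\frac JK\,d\kappa\dd .
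\]
For $|x-z|\le\delta$, we have $(J/K)(x,\delta)\le CJ(z,2\delta)^q/\kappa(B(z,\delta))$. Averaging over $z$ and using Fubini's theorem, we see that the inner integral is at most $CS_{2B_j}(2\delta)$. Since $\sum_j\kappa(20B_j)\le C$, some $B_j$ satisfies \eqref{win} with $L/r$ in place of $L$.
\end{proof}

For a Borel set $A$ and a countable Borel partition $\mathcal P$ of $\R^d$, define
\[
\mathcal N_\delta(A):=\Big(\sum_{w\in W_\delta}a_w\,f_w\kappa(A)^\beta\Big)^q\le\kappa(A),\qquad\mathcal N_\delta(\mathcal P):=\sum_{A\in\mathcal P}\mathcal N_\delta(A)\le1 .
\]
The number $\mathcal N_\delta(\mathcal P)$ increases with $\delta$, since $\kappa=\T\kappa$, and it increases under refinement of $\mathcal P$. For fixed $\delta$ it tends to $1$ with the mesh of $\mathcal P$ tending to $0$, as one sees by approximating the $\theta_w^q$ in $L^1(\kappa)$ by continuous functions. The key fact is that this convergence is uniform in the scale.

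\begin{lemma}\label{unif}
For every $\eta>0$ there is $\varepsilon>0$ such that $\mathcal N_\delta(\mathcal P)\ge1-\eta$ whenever $\delta\le1$ and $\mathcal P$ has mesh at most $\varepsilon\delta$. Moreover, $\inf_{\delta\le1}S(\delta)>0$.
\end{lemma}
\begin{proof}
Suppose that the first claim fails for some $3\eta$. Starting from $\varepsilon_1:=1/(2d)$, choose inductively $\delta_k\le1$, $\mathcal P_k$ and $\varepsilon_{k+1}\le\varepsilon_k/2$ such that
\begin{itemize}
\item $\mathcal P_k$ has mesh at most $\eta\rho_*\varepsilon_k\delta_k/d$, and $\mathcal N_{\delta_k}(\mathcal P_k)\le1-3\eta$;
\item $\mathcal N_{\rho_*\delta_k}(\mathcal P)\ge1-\eta$ for every $\mathcal P$ of mesh at most $2d\varepsilon_{k+1}$.
\end{itemize}
Let $\mathcal G$ be a uniformly translated cubic grid, of any orientation, with side at least $\rho_*\varepsilon_k\delta_k$. It cuts a given cell of $\mathcal P_k$ with probability at most $\eta$. Comparing with the common refinement, we get
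\begin{equation}\label{loss}
\mathbb E\,\mathcal N_{\delta'}(\mathcal G)\le1-2\eta\qquad(\delta'\le\delta_k).
\end{equation}

Fix an integer $m$, put $\delta_*:=\rho_*\min_{k\le m}\delta_k$, and take $B,R$ as in Lemma \ref{window}. Let $\delta\le R\delta_*$. Choose integers $n_k$ with $\varepsilon_k\delta\le2^{-n_k}<2\varepsilon_k\delta$. Let $\mathcal G_k:=\mathcal D_{n_k}+\xi$, with $\xi$ uniformly distributed in $[0,1)^d$. These partitions are nested. With $\|\cdot\|$ the $\ell^\beta$-norm, put
\[
\mathbf v(A):=\big(a_w^qf_w\kappa(A)\big)_{w\in W_\delta,\ f_w(E)\subset20B},\qquad I_k:=\mathbb E\sum_{A\in\mathcal G_k}\|\mathbf v(A)\|\le\kappa(20B).
\]

Fix $k\le m$ and put $\delta^{(k)}:=\delta/(\rho_*\delta_k)\le R$. Split $\mathbf v$ into blocks $\mathbf v_v$ according to the prefix $v\in W_{\delta^{(k)}}$ of $w$. For $A\in\mathcal G_k$, define vectors $X(A)\le X'(A)$ by
\[
X_v(A):=\|\mathbf v_v(A)\|,\qquad X'_v(A):=\sum_{A'\in\mathcal G_{k+1},\ A'\subset A}\|\mathbf v_v(A')\| .
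\]
Then $\|X(A)\|=\|\mathbf v(A)\|$ and $\|X'(A)\|\le\sum_{A'}\|\mathbf v(A')\|$. Also $\|X'\|^\beta\ge\|X\|^\beta+\|X'-X\|^\beta$. By Minkowski's inequality,
\begin{equation}\label{incr}
I_{k+1}^\beta\ge I_k^\beta+\Big(\mathbb E\sum_{A\in\mathcal G_k}\|X'(A)-X(A)\|\Big)^\beta .
\end{equation}

Let $z\in2B$, $B':=B(z,\delta^{(k)})$ and $v\in W(B')$. Then $f_v(E)\subset20B$. The words of $W_\delta$ with prefix $v$ are the words $vw$ with $w\in W_{\delta'}$, where $\delta':=\delta/\rho_v\in[\rho_*\delta_k,\delta_k]$. Only cells $A\subset3B'$ can meet $f_v(E)$. By \eqref{loss} and the choice of $\varepsilon_{k+1}$,
\[
\mathbb E\sum_{A\subset3B'}\big(X'_v(A)-X_v(A)\big)=a_v^q\,\mathbb E\big[\mathcal N_{\delta'}(f_v^{-1}\mathcal G_{k+1})-\mathcal N_{\delta'}(f_v^{-1}\mathcal G_k)\big]\ge\eta a_v^q .
\]
Taking the norm over $v\in W(B')$ and using \eqref{WB}, we get
\[
\mathbb E\sum_{A\subset3B'}\|X'(A)-X(A)\|\ge c\eta J(B')^q .
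\]
Integration over $z\in2B$ shows that the expectation in \eqref{incr} is at least $c\eta S_{2B}(\delta^{(k)})$. Summing \eqref{incr} over $k$ and using H\"older's inequality, we obtain
\[
\sum_{k\le m}S_{2B}\big(\delta/(\rho_*\delta_k)\big)\le C\eta^{-1}m^{1-q}\kappa(20B)\qquad(\delta\le R\delta_*).
\]
Integrate this against $d\delta/\delta$ over $[e^{-L}R\delta_*,R\delta_*]$. By \eqref{Jk}, $S_{2B}\le C\kappa(20B)$ on $(0,R]$. So \eqref{win} gives
\[
m\big(cL-C\log(1/\delta_*)\big)\le C\eta^{-1}m^{1-q}L .
\]
Letting $L\to\infty$, we find $m^q\le C/\eta$, which is false for large $m$. This proves the first claim.

Now let $\delta\le1/2$, and let $\mathcal P$ be a grid of cubes of diameter $\varepsilon\delta\le\delta$. For $z\in A\in\mathcal P$, each set $f_w(E)$ with $w\in W_\delta$ that meets $A$ lies in $B(z,2\delta)$. Hence
\begin{equation}\label{NS}
\mathcal N_\delta(\mathcal P)\le\sum_{A\in\mathcal P}\Big(\sum_{w\in W_\delta,\ f_w(E)\cap A\ne\emptyset}a_w\Big)^q\le C_\varepsilon S(2\delta).
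\end{equation}
The second claim follows by taking $\eta=1/2$.
\end{proof}

\subsection{Good cubes}
From now on cubes are open; their boundaries are $\kappa$-null by Lemma \ref{density}(iii). Given $\eta\in(0,1/2)$, we shall choose $\varepsilon\le\rho_*$ and $\gamma,L>0$. Let $n_0$ be any integer with $\sqrt d\,2^{-n_0}/\varepsilon\le1/2$. For $Q\in\mathcal D_n$ with $n\ge n_0$ and $\kappa(Q)>0$, put
\[
\delta(Q):=\sqrt d\,2^{-n}/\varepsilon,\qquad u(Q):=-\beta\log\kappa(Q).
\]
For $w\in W_{\delta(Q)}$, put
\[
\vartheta_w:=a_w\big(f_w\kappa(Q)/\kappa(Q)\big)^\beta\ \text{ if }f_w\kappa(Q)\ge\gamma,\qquad\vartheta_w:=0\ \text{ otherwise}.
\]
Then $\Theta(Q):=\sum_w\vartheta_w\le1$. Call $Q$ \emph{good} if $\Theta(Q)\ge1-\eta$. Let $\mathcal U(x)$ be the union of the intervals $[u(Q),u(Q)+L]$ over all good cubes $Q\ni x$.

If $\vartheta_w>0$, the cube $f_w^{-1}Q$ has diameter at most $1$, and
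\begin{equation}\label{Tw}
T_w:=T+\log(a_w/\vartheta_w)\in T-u(Q)+[0,\beta\log(1/\gamma)].
\end{equation}
By (F3),
\begin{equation}\label{conc}
\Psi_T(Q)\ge\kappa(Q)\sum_{\vartheta_w>0}\vartheta_w\frac{\Psi_{T_w}(f_w^{-1}Q)}{f_w\kappa(Q)} .
\end{equation}

\begin{lemma}\label{good}
One can choose $\varepsilon,\gamma,L$ so that, for every admissible $n_0$,
\begin{equation}\label{gaps}
\limsup_{T\to\infty}\frac1T\int\big|[0,T]\setminus\mathcal U(x)\big|\,d\kappa(x)\le C\sqrt\eta ,
\end{equation}
where $C$ does not depend on $\eta$. Moreover, $\limsup g>0$.
\end{lemma}
\begin{proof}
By the second inequality in \eqref{NS} and the boundedness of $S$,
\[
\sum_{Q\in\mathcal D_n}\kappa(Q)\Theta(Q)^q\ge\mathcal N_{\delta(Q)}(\mathcal D_n)-C_\varepsilon\gamma .
\]
So by Lemma \ref{unif} we can choose $\varepsilon$, and then $\gamma$, such that the cubes of $\mathcal D_n$ that are not good have total measure at most $\eta$, for every $n\ge n_0$.

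Let $Q_n(x)\in\mathcal D_n$ contain $x$, and put $u_n(x):=u(Q_n(x))$. This sequence is nondecreasing, and $\kappa(u_{n+1}-u_n>a)\le2^de^{-qa}$. Choose $L$ with $2^de^{-qL}\le\eta$.

A good cube satisfies $\kappa(Q)^\beta\le2\delta(Q)^r$. So for large $T$ and $n_T:=\lceil4T/r\rceil$, we have $u_{n_T}\ge T$ outside a set of measure $\eta$. When $u_{n_T}(x)\ge T$, the set $[0,T]\setminus\mathcal U(x)$ is covered by $[0,u_{n_0}]$ and those intervals $[u_n,u_{n+1}]$, $n_0\le n<n_T$, for which $Q_n(x)$ is not good or $u_{n+1}-u_n>L$. By the Cauchy--Schwarz inequality, each $n$ contributes at most $C\sqrt\eta$ to the integral. This proves \eqref{gaps}.

Now fix $\eta$ with $C\sqrt\eta<1$. By Lemma \ref{density}(iii), there is $\zeta>0$ such that every cube $V$ with $\kappa(V)\ge\gamma$ contains a ball $B(y,2\zeta)$ with $y\in E$. Then $F_V(t)\ge\min\{1,t\zeta^r\mu(B(y,\zeta))\}\ge c$ for $t\ge1$. By \eqref{Tw} and \eqref{conc}, $\Psi_T(Q)\ge c\kappa(Q)$ whenever $Q$ is good and $T-u(Q)\in[0,L]$. Applying (F1) to the maximal such cubes gives $g(T)\ge c\kappa\{x:T\in\mathcal U(x)\}$. So $\limsup g>0$ by \eqref{gaps}.
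\end{proof}

The next lemma shows that a harmonic lower bound for the local cost, once attained, persists at all later times.

\begin{lemma}\label{persist}
Let $H\in\mathcal L$ be harmonic, and put
\[
\mathfrak e(T):=\sup_V\Big(\int_VH(x,T)\,d\kappa(x)-\Psi_T(V)\Big)^+,
\]
where $V$ runs over all cubes of diameter at most $1$, of any orientation. If $\mathfrak e(T_k+u)\to0$ locally uniformly in $u$ for some $T_k\to\infty$, then $\mathfrak e(T)\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
The function $\mathfrak e$ is Lipschitz, by (F2) and Lemma \ref{upper}. Fix $\eta$, and take $\varepsilon,\gamma,L$ from Lemma \ref{good}. Constants below do not depend on $\eta$.

Let $Q$ be good, and suppose that $\mathfrak e\le\gamma\eta$ on the interval in \eqref{Tw}. We claim that
\begin{equation}\label{locineq}
\Psi_T(Q)\ge\int_QH(x,T)\,d\kappa(x)-C\sqrt\eta\,\kappa(Q).
\end{equation}
By \eqref{conc} and a change of variable,
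\[
\Psi_T(Q)\ge\int_Q\sum_w\theta_w(x)^q\vartheta_w^{1-q}H\Big(f_w^{-1}x,T+\log\frac{a_w}{\vartheta_w}\Big)d\kappa(x)-\eta\kappa(Q).
\]
If each $\vartheta_w$ is replaced by $\theta_w(x)$, the integrand becomes $P_{W_{\delta(Q)}}H(x,T)=H(x,T)$. The expression $s^{1-q}H(y,T+\log(a_w/s))$ is a Lipschitz function of $s^{1-q}$, and $a^q|a^{1-q}-b^{1-q}|\le|a-b|$. So the replacement changes the integral by at most $C\int_Q\sum_w|\theta_w-\vartheta_w|\,d\kappa$.

For $a,b\ge0$ we have the elementary inequality
\[
(a-b)^2\le C(a+b)\big(qa+(1-q)b-a^qb^{1-q}\big).
\]
Since $\int_Q\theta_w^q\vartheta_w^{1-q}d\kappa=\vartheta_w\kappa(Q)$, we also have
\[
\int_Q\sum_w\big(q\theta_w+(1-q)\vartheta_w-\theta_w^q\vartheta_w^{1-q}\big)d\kappa=q(1-\Theta(Q))\kappa(Q)\le\eta\kappa(Q).
\]
The Cauchy--Schwarz inequality now gives \eqref{locineq}.

Take $n_0$ so large that, for every cube $V$, the cubes of $\mathcal D_{n_0}$ whose closures meet $\partial V$ have total measure at most $\eta$. Put
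\begin{gather*}
\mathcal R:=\{v:\ \mathfrak e\le\gamma\eta\text{ on }[v,\,v+L+\beta\log(1/\gamma)]\},\\
A_T:=\{x\in E:\ \mathcal U(x)\cap(T-\mathcal R)=\emptyset\}.
\end{gather*}
Every point of $E\setminus A_T$ lies in a good cube satisfying \eqref{locineq}. Applying (F1) to the maximal such cubes inside $V$, we get
\begin{equation}\label{star}
\mathfrak e(T)\le C\sqrt\eta+C\kappa(A_T).
\end{equation}

We use \eqref{star} twice. By hypothesis $\mathcal R$ contains a point $v_0$, and $A_T\subset\{x:T-v_0\notin\mathcal U(x)\}$. By \eqref{gaps}, $\limsup T^{-1}\int_0^T\mathfrak e\le C\sqrt\eta$. As $\eta$ is arbitrary, these averages tend to $0$. Since $\mathfrak e$ is Lipschitz, $\mathcal R$ has density one in $[0,\infty)$, for every $\eta$.

Consequently, for large $T$, each $x\in A_T$ satisfies $|[0,T]\setminus\mathcal U(x)|\ge T/2$. By \eqref{gaps}, $\limsup\kappa(A_T)\le C\sqrt\eta$. Thus \eqref{star} gives $\mathfrak e(T)\to0$.
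\end{proof}

\subsection{Convergence of the local cost}
Call $H\in\mathcal L$ a \emph{profile}, generated by $T_k\to\infty$, if $\nu_{T_k+u}\to H(\cdot,u)\kappa$ weakly for every $u$.

\begin{lemma}\label{profile}
Every sequence $T_k\to\infty$ has a subsequence that generates a profile $H$. Along it, $\Psi_{T_k+u}(V)\to\int_VH(x,u)\,d\kappa$ for all cubes $V$ of diameter at most $1$. Profiles are superharmonic and have a common bound and Lipschitz constant. Translates in $u$ and limits of profiles are profiles.
\end{lemma}
\begin{proof}
Choose a subsequence along which $\nu_{T_k+u}$ converges to some $\nu^u$ for every rational $u$. Since $\kappa$ is superinvariant, Lemmas \ref{upper} and \ref{local} give $\nu^u\le C\kappa$. So $\nu^u(\partial V)=0$, and $\Psi_{T_k+u}(V)\to\nu^u(V)$ by Lemma \ref{local}. By (F2), the densities $d\nu^u/d\kappa$ extend to a function $H\in\mathcal L$ with fixed bounds, and the convergence of $\Psi_{T_k+u}(V)$ extends to all real $u$. By Lemma \ref{local} again, $H$ is a profile. The assertion about translates is clear, and the one about limits follows by a diagonal argument.

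Apply (F3) with $W'=\mathcal A$ to small cubes, pass to the limit and differentiate. This gives
\[
H(x,u)\ge\sum_i\vartheta_i^{1-q}\theta_i(x)^qH\big(f_i^{-1}x,u+\log(a_i/\vartheta_i)\big)
\]
for almost every $x$, all rational $u$ and all positive rational probability vectors $(\vartheta_i)$. Letting $\vartheta_i\to\theta_i(x)$ yields $H\ge PH$.
\end{proof}

\begin{lemma}\label{green}
Let $\Pi\in\mathcal L$ be nonnegative and superharmonic, and put $\Xi:=\Pi-P\Pi$. Then
\[
\Big(\int\Big(\int_\R\Xi(y,u)\,du\Big)^qd\kappa(y)\Big)^\beta\le C\limsup_{T\to\infty}\frac1T\int_{-T}^T\int\Pi(x,u)\,d\kappa(x)\,du .
\]
\end{lemma}
\begin{proof}
We have $\Pi\ge\sum_{n\ge0}P^n\Xi$, which is a sum over all words. The cuts $W_{\rho_*^n}$, $1\le n\le m$, are pairwise disjoint, and their words satisfy $\tau_w\le\log(1/a_w)\le C_1m$ for a constant $C_1$. Since $m_w\le1$, we also have $\tau_w\ge-C_1m$ outside a set of measure $e^{-qC_1m}$.

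Fix $L$, and put $\varphi(y):=\int_{-L}^L\Xi(y,u)\,du$ and $T:=C_1m+L$. By \eqref{dual} and \eqref{holder}, each of these words contributes at least
\[
b_w\Big(\int_{\{\tau_w\ge-C_1m\}}\varphi^qd\kappa\Big)^\beta
\]
to $\int_{-T}^T\int\Pi\,d\kappa\,du$. By Lemmas \ref{regular} and \ref{unif}, the sum of these $b_w$ is at least $cm$. Let $m\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{conv}
There are $\ell>0$ and a profile $H^*$, $\ell$-periodic in $u$, that is generated by the sequence $(k\ell)_{k\ge1}$. The function $g^*(u):=\int H^*(x,u)\,d\kappa$ is strictly positive, and $g(T)-g^*(T)\to0$.
\end{lemma}
\begin{proof}
Let $H$ be a profile and $\Xi:=H-PH$. By Lemma \ref{green}, $\Xi(y,\cdot)$ is integrable for almost every $y$. It is also Lipschitz, so it vanishes at infinity. Therefore:
\begin{equation}\label{ends}
\text{every limit of $H(\cdot,\cdot+u_k)$ with $|u_k|\to\infty$ is a harmonic profile.}
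\end{equation}

Take any harmonic profile. By Lemma \ref{periodic} it has a period $\ell$. After passing to a subsequence, its generating sequence converges modulo $\ell$. By (F2), a translate $H^*$ of it is then generated by a subsequence of $(k\ell)$. The hypothesis of Lemma \ref{persist} holds for $H^*$. Indeed, we have convergence on each dyadic cube, and (F1) and Lemma \ref{density}(iii) make the lower bound uniform in $V$.

Hence $\mathfrak e(T)\to0$. It follows that every profile generated by a subsequence of $(k\ell)$ dominates $H^*$, and that every profile dominates a translate of $H^*$. Since we started from an arbitrary harmonic profile, the mean over $u$ of $\int H(x,u)\,d\kappa$ is the same for all harmonic profiles $H$. If a harmonic profile dominates $H^*$, the difference is nonnegative, periodic by Lemma \ref{periodic}, and of mean zero. So that profile equals $H^*$.

Now let $H$ be generated by a subsequence of $(k\ell)$, and put $\Pi:=H-H^*\ge0$. By \eqref{ends} and the previous paragraph, $H(\cdot,\cdot+k\ell)\to H^*$ as $|k|\to\infty$. So $\int\Pi(x,u)\,d\kappa\to0$ as $|u|\to\infty$. By Lemma \ref{green}, $\Pi$ is harmonic. Thus $H$ is harmonic, and $H=H^*$.

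Therefore the whole sequence $(k\ell)$ generates $H^*$, and $g-g^*\to0$ by (F2). By Lemma \ref{good}, $g^*\not\equiv0$. By (F2), $\log g$ is Lipschitz, so $g^*$ is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $r/s_r=\beta-1$. Suppose first that \eqref{standing} fails. Then $\inf_nS_n=0$ and $g\to0$. Given $\eta>0$, put $t:=(n/\eta)^\beta$. For large $n$ we have $F_{\R^d}(t)\le\eta t^q=n$. So a minimizer has at most $n$ points, and $e_{n,r}^r(\mu)\le n/t=\eta^\beta n^{1-\beta}$. Hence the theorem holds with $G\equiv0$.

Suppose now that \eqref{standing} holds. Then $\inf_nS_n>0$ by Lemma \ref{unif}. With $g^*$ from Lemma \ref{conv}, define
\[
\phi(t):=t^qg^*(\log t),\qquad\mathcal E^*(x):=\max_{t>0}\frac{\phi(t)-x}t\quad(x>0).
\]
The function $\mathcal E^*$ is positive and convex, and $\mathcal E^*(e^{q\ell}x)=e^{(q-1)\ell}\mathcal E^*(x)$. So $G(\log x):=x^{\beta-1}\mathcal E^*(x)$ defines a positive continuous function $G$ of period $q\ell$. By compactness, it suffices to show the following: if $\Lambda_k\in e^{\ell\mathbb N}$, $\Lambda_k\to\infty$ and $n_k\Lambda_k^{-q}\to x>0$, then
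\[
\Lambda_k^{1-q}e_{n_k,r}^r(\mu)\to\mathcal E^*(x).
\]
The lower bound follows from $n_k+t\Lambda_ke_{n_k,r}^r(\mu)\ge F_{\R^d}(t\Lambda_k)=\Lambda_k^q(\phi(t)+o(1))$.

For the upper bound, pass to a subsequence along which the upper limit is attained. Fix $x'<x$, let $t$ attain the maximum for $\mathcal E^*(x')$, and take $t_-<t<t_+$. Let $\alpha_k^\pm:=\alpha_{\log(t_\pm\Lambda_k)}$. Along a further subsequence, the counting measures of $\alpha_k^\pm$, multiplied by $\Lambda_k^{-q}$, converge to measures $\sigma^\pm\le C\kappa$ of mass $x_\pm$. Also $\Lambda_k^{1-q}\int\dist(\cdot,\alpha_k^\pm)^rd\mu$ converges to some $\mathcal E_\pm$. Then
\[
x_\pm+t_\pm\mathcal E_\pm=\phi(t_\pm)\le x'+t_\pm\mathcal E^*(x'),\qquad x_\pm+t\mathcal E_\pm\ge\phi(t)=x'+t\mathcal E^*(x').
\]
These inequalities imply $x_-\le x'\le x_+$. Hyperplanes are $\kappa$-null, so some half-space $A$ satisfies $\sigma^+(A)+\sigma^-(A^c)=x'$.

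By Lemma \ref{upper}, both sets $\alpha_k^\pm$ are $\zeta_k$-nets of $E$, with $\zeta_k\to0$. Keep the points of $\alpha_k^+$ within $\zeta_k$ of $A$, and the points of $\alpha_k^-$ within $\zeta_k$ of $A^c$. The resulting set has $(x'+o(1))\Lambda_k^q$ points, which is at most $n_k$ for large $k$. By Lemma \ref{conv},
\[
x'+t_-\limsup_k\Lambda_k^{1-q}e_{n_k,r}^r(\mu)\le t_+^q\int_AH^*(\cdot,\log t_+)\,d\kappa+t_-^q\int_{A^c}H^*(\cdot,\log t_-)\,d\kappa .
\]
As $t_\pm\to t$, the right side tends to $\phi(t)$, uniformly in $A$. So the upper limit is at most $\mathcal E^*(x')$. Letting $x'\to x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wsc}]
Let $\delta,\delta'\le1$. Write $\mu=\sum_fp_f\,f\mu$, where $f$ runs over the distinct maps $f_w$ with $w\in W_\delta$. By scaling and the subadditivity of $t\mapsto t^q$,
\[
S(\delta\delta')\le CS(\delta')\sum_f(\delta^rp_f)^q .
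\]
Fix $x_0\in E$. For $x\in B(f(x_0),\delta)$ we have $p_f\le\mu(B(x,2\delta))$. By the WSC these balls have bounded overlap, so the last sum is at most $CS(2\delta)\le CS(\delta)$. Thus $S(\delta\delta')\le C_0S(\delta)S(\delta')$ for a constant $C_0$. If $C_0S(\delta)<1$ for some $\delta<1$, then $S(\delta^n)$ decays exponentially, contrary to Theorem A. Hence $\inf_nS_n>0$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{nonarith}
If $g^*$ is constant, then so is $G$. For instance, suppose that $\sum_ia_i^q=1$ and that the numbers $\log a_i$ generate a dense subgroup of $\R$. Taking unions of quantizers gives $g^*(T)\le\sum_ia_i^qg^*(T+\log a_i)$. The set where $g^*$ is maximal is therefore invariant under adding $\log a_i$ and $\pm\ell$, so it is all of $\R$. Thus the existence of the limit in the non-arithmetic case \cite{P04,GL05} needs only $\sum_ia_i^q=1$, and no separation.
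\end{remark}

\section{Examples}
We use two known facts. First, $\dim_H\mu\le D_r(\mu)\le\overline{\dim}_BE$ \cite[\S11]{GL00}. Second, if $d=1$, the ratios are algebraic and $f_v\ne f_w$ for all distinct words, then
\begin{equation}\label{rap}
\dim_H\mu=\min\Big\{1,\frac{\sum_ip_i\log p_i}{\sum_ip_i\log\rho_i}\Big\}.
\end{equation}
This is a theorem of Rapaport \cite[Theorem 2]{Rap}, extending work of Hochman \cite{Hoc}.

\begin{example}
For $\lambda\in(0,1)$, consider the maps $x/3$, $(x+\lambda)/3$, $(x+2)/3$, which generate the $\lambda$-Cantor set. If $\lambda$ is rational, the numbers $3^{|w|}f_w(0)$ lie in a fixed lattice, so the WSC holds. Hence \eqref{pf} holds for every positive probability vector. In \cite{Z24} this was proved for $\lambda=1-3^{-m}$, and the case $\lambda=1/3$ was left open.

If $\lambda$ is irrational and the weights are equal, then $s_r=1$ by \eqref{rap}. But $E$ has Lebesgue measure zero \cite{Ken}, so $ne_{n,r}(\mu)\to0$. Thus, for equal weights, \eqref{pf} holds if and only if $\lambda$ is rational.
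\end{example}

\begin{example}
The coefficients can also vanish in arbitrarily small dimension. Fix an integer $b\ge4$. Let $n_1:=1$, $n_{k+1}:=k(n_k+1)3^{n_k+1}$ and $\lambda:=\sum_kb^{-n_k}$. Take the maps $x/b$, $(x+\lambda)/b$, $(x+1)/b$ with equal weights. Since $\lambda$ is irrational, distinct words give distinct maps. So $s_r=s:=\log3/\log b$ by \eqref{rap}.

Put $m:=n_k+1$ and $l:=k3^m$. If $\lambda$ is replaced by its $k$th partial sum, two words of length $m$ give the same map. The words of length $lm=n_{k+1}$ then give at most $n:=(3^m-1)^l$ points $f_w(0)$. Every point of $E$ is within $3b^{-lm}$ of one of these points, so
\[
n\,e_{n,r}^s(\mu)\le3^s(1-3^{-m})^l\le3^se^{-k}.
\]
Hence $\underline Q_r^s(\mu)=0$, and Theorem \ref{main} gives $\overline Q_r^s(\mu)=0$, for every $r>0$.
\end{example}

\begin{example}\label{erdos}
Let $\rho:=(\sqrt5-1)/2$. Erd\H{o}s measure $\mu$ corresponds to the maps $\rho x$ and $\rho x+\rho^2$ with equal weights. It is of finite type, so $G>0$. We show that $G$ is constant, so that $\lim_nn^{r/s_r}e_{n,r}^r(\mu)$ exists in $(0,\infty)$ for every $r>0$.

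Put $\varphi_0(x):=\rho^2x$, $\varphi_1(x):=\rho^3x+\rho^2$ and $\varphi_2(x):=\rho^2x+\rho$. For $A\subset[0,1]$, let $\mathbf m(A)$ be the column vector $(\mu(\varphi_iA))_{i=0}^2$. The identities of Strichartz, Taylor and Zhang \cite{STZ} (see also \cite{LN98}) state that $\mathbf m(\varphi_iA)=M_i\mathbf m(A)$, where
\[
M_0=\frac18\begin{pmatrix}2&0&0\\1&2&0\\0&4&0\end{pmatrix},\quad
M_1=\frac14\begin{pmatrix}0&1&0\\0&1&0\\0&1&0\end{pmatrix},\quad
M_2=\frac18\begin{pmatrix}0&4&0\\0&2&1\\0&0&2\end{pmatrix}.
\]
Let $O:=\varphi_1((0,1))$. From the form of $M_1$, for every word $I$ over $\{0,1,2\}$ the restriction of $\mu$ to $\varphi_IO$ is a positive multiple of $\varphi_I(\mu|_O)$. Hence
\[
\Psi_T(\varphi_IO)=\lambda_I^q\,\Psi_{T+\log\lambda_I}(O),
\]
where $\lambda_I$ is this multiple times the $r$th power of the ratio of $\varphi_I$. The multiple for the word $1I$ is $\frac14(0,1,0)M_I(1,1,1)^{\rm T}$. This gives $\lambda_{102}/\lambda_{100}=5/4$ and $\lambda_{1002}/\lambda_{1000}=7/5$.

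The intervals $\varphi_IO$ with $I\in\{0,2\}^*$ are the gaps of the attractor of $\{\varphi_0,\varphi_2\}$, which is a thin set. Put $\psi(T):=\int_OH^*(x,T)\,d\kappa$. By Lemmas \ref{density}(iii), \ref{profile} and \ref{conv},
\[
g^*(T)=\sum_{I\in\{0,2\}^*}\lambda_I^q\,\psi(T+\log\lambda_I),\qquad\psi(T)=\sum_{I\in\{0,2\}^*}\lambda_{1I}^q\,\psi(T+\log\lambda_{1I}).
\]
Averaging over a period gives $\sum_I\lambda_{1I}^q=1$. The numbers $\log(5/4)$ and $\log(7/5)$ are rationally independent, so the argument of Remark \ref{nonarith} shows that $\psi$ is constant. Hence $g^*$ and $G$ are constant.
\end{example}

\end{document}
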